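\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rk}[theo]{Remark}

\newcommand{\reta}{\overline{\eta}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\LIM}{LIM}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Eta Invariant and Holonomy: a Proof by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai and Zhang attached an eta invariant to a $K^1$ representative on an
even dimensional manifold, and proved that its exponential is the
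holonomy of a determinant line bundle. We give a short direct proof of
their theorem, with no invertibility assumption. We deform the boundary
problem which defines the invariant and split the variation into three
terms. One vanishes for dimensional reasons, one vanishes by a symmetry,
and the third is the Bismut-Freed connection form. The proof uses no
adiabatic limit, no gluing law and no computation of a heat kernel at the
boundary.
\end{abstract}

\section{Introduction}

The $\eta$-invariant of Atiyah-Patodi-Singer \cite{aps} measures the
spectral asymmetry of a Dirac operator in odd dimensions, and supplies
the boundary term in their index formula. Dai and Zhang \cite{dz1} found
a boundary term of the same kind in the index formula for Toeplitz
operators. Their invariant $\reta(X,E,g)$ is attached to a closed even
dimensional spin manifold $X$, a Hermitian vector bundle $E$ with unitary
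connection whose Dirac operator has index zero, and a smooth map
$g:X\to U(N)$.

The invariant is constructed from a boundary problem on $[0,1]\times X$.
In \cite{dz2}, Dai and Zhang described its class mod $\Z$ by means of
operators on $X$ alone. Let $D$ be the Dirac operator of $X$ twisted by
$E\otimes\mathbb C^N$, and put
\begin{equation}\label{family}
D_s=D+sB,\qquad B=c(g^{-1}dg),\qquad s\in\R .
\end{equation}
Let $\cL\to\R$ be the inverse determinant line bundle of this family,
with the Bismut-Freed connection \cite{bf1}. As $D_1=g^{-1}D_0g$, the map
$g^{-1}$ induces an isometry $\cL_0\to\cL_1$. Parallel transport from $0$
to $1$ is this isometry multiplied by a number $\tau$ of modulus one. The
main result of \cite{dz2}, Theorem 4.2 there, is the following.

\begin{theo}[Dai-Zhang]\label{main}
With the above notation, $\tau=e^{2\pi i\,\reta(X,E,g)}$.
\end{theo}

The proof in \cite{dz2} stretches the cylinder and then applies the
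Dai-Freed form \cite{df} of Witten's holonomy theorem \cite{w,bf2,c}. The
latter is derived in \cite{df} from a variation formula for manifolds
with boundary, a gluing law, and the curvature formula for $\cL$. Freed
\cite{f} shortened the derivation and removed the curvature formula from
it. The analytic core in both versions is the variation formula
\cite[Theorem 1.9]{df}, in which the connection arises from the heat
kernel at the boundary. Results of this type have also been obtained
through special pseudodifferential calculi \cite{mo,mr,n}.

We prove Theorem \ref{main} without using any of these results. The proof
rests on two observations. First, an Atiyah-Patodi-Singer (APS) boundary
condition is an eigenspace of an involution which anticommutes with the
Dirac operator on the collar. If a moving boundary condition is brought
to rest by a unitary that is constant in the normal direction near the
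boundary, this involution cancels the whole contribution of the boundary
to the variation of $\eta$. The connection form then appears in the
interior, where it is read off from the heat kernel of a circle. Second,
the family (\ref{family}) is analytic in $s$. This allows us to move from
$s=0$ to $s=1$ through genuine APS conditions, so that the symmetry stays
exact even where $\ker D_s$ jumps.

Several ingredients are borrowed. Moving one end of the cylinder along
the path is the idea of \cite[Proposition 20]{f}, where a pull-back
argument like that of Lemma \ref{interior} also occurs. Fixing the domain
by a unitary supported in the collar is a device of \cite{lw,mu,df,bl}. A
symmetry argument is used in \cite[\S4]{df} to prove the gluing law.
Localization by finite propagation speed is taken from \cite{cgt}. Apart
from the facts needed to define the two sides of Theorem \ref{main}, we
quote only standard elliptic theory on closed manifolds, Rellich's
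perturbation theorem, and the APS index theorem read mod $\Z$.

Section 2 recalls the invariant and fixes notation. Section 3 contains
the variation computation, which applies at once in the invertible case.
Section 4 treats the general case and completes the proof. Section 5
collects some remarks.

\section{The $\eta$ type invariant of an even dimensional manifold}

Let $H=H^+\oplus H^-$ be the space of $L^2$ sections of
$S(TX)\otimes E\otimes\mathbb C^N$, and let $\gamma=\pm1$ on $H^\pm$. The
operators $D$ and $B$ are self-adjoint and odd, that is, they anticommute
with $\gamma$. On a cylinder over $X$ with coordinate $x$ we take
$c(\partial_x)=-i\gamma$, which is the convention of \cite[\S1]{df} at
the end where $\partial_x$ points outward. For a smooth real function
$\varphi(x)$, the Dirac operator coupled to the connection
$d+\varphi(x)g^{-1}dg$ on $\mathbb C^N$ is then
\begin{equation}\label{cyl}
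\cD_\varphi=-i\gamma\left(\partial_x+D_{\varphi(x)}\right).
\end{equation}
We use it both on $[0,1]\times X$ and on $S^1\times X$, where
$S^1=\R/\Z$. It will be convenient to describe boundary conditions by
involutions.

\begin{defi}
A {\em sign} of $D_s$ is an odd self-adjoint involution $F$ of $H$ such
that $FD_s=|D_s|$.
\end{defi}

A sign equals $\sgn D_s$ on $(\ker D_s)^\perp$, and so it commutes with
$D_s$. It is determined by its restriction
$H^+\cap\ker D_s\to H^-\cap\ker D_s$, which can be any unitary map. Since
the index is zero, the signs of $D_s$ form a nonempty connected set,
diffeomorphic to a unitary group. They are exactly the operators
$2P(L)-1$, where $P(L)$ is the APS projection associated to a Lagrangian
subspace $L\subset\ker D_s$.

Suppose that $\varphi\in C^\infty[0,1]$ is constant near each end, and
that $F,F'$ are signs of $D_{\varphi(0)},D_{\varphi(1)}$. We write
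$\cD_\varphi(F,F')$ for the operator (\ref{cyl}) acting on the sections
$f$ of the first Sobolev space which satisfy
\[
Ff(0)=-f(0),\qquad F'f(1)=f(1).
\]
This operator is self-adjoint, its spectrum is discrete with polynomially
bounded counting function, and its $\eta$-function is meromorphic and
regular at $0$ \cite{dw,mu}. The same holds for $\cD_\varphi$ on
$S^1\times X$. For any of these operators $A$ one puts
$\reta(A)=\frac12(\eta(A,0)+\dim\ker A)$.

Now fix a sign $F_0$ of $D_0$, and a smooth function $\phi$ on $[0,1]$
equal to $0$ near $0$ and to $1$ near $1$. (In the notation of
\cite{dz2}, $F_0=2P_X(L)-1$ and $\phi=1-\psi$.) By definition,
$\reta(X,E,g)$ is the reduced $\eta$-invariant of
$\cD_\phi(F_0,g^{-1}F_0g)$ minus a spectral flow. Hence
\begin{equation}\label{def}
\reta(X,E,g)\equiv\reta\left(\cD_\phi(F_0,g^{-1}F_0g)\right)\mod\Z ,
\end{equation}
and this is all that we use about the invariant.

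We next recall the heat regularization of $\reta$. We say that a function
$a(t)$ {\em has an expansion} if
\[
a(t)=\sum_{k=0}^{K}a_kt^{-k/2}+a'\log t+O(t^{1/2}),\qquad t\to0,
\]
and we then put $\LIM a=a_0$. For $A$ as above and $t>0$, let
\[
\xi_t(A)=\frac12\sum_{\lambda\geq0}\erfc(\sqrt t\,\lambda)
-\frac12\sum_{\lambda<0}\erfc(\sqrt t\,|\lambda|),
\qquad \erfc(y)=\frac2{\sqrt\pi}\int_y^\infty e^{-u^2}du,
\]
where $\lambda$ runs over the eigenvalues of $A$. For ${\rm Re}\,z$
large, termwise integration gives
\[
\eta(A,z)=\frac{z\sqrt\pi}{2\,\Gamma\left(\frac{z+1}2\right)}
\int_0^\infty t^{z/2-1}\left(2\xi_t(A)-\dim\ker A\right)dt .
\]
Suppose that $\xi_t(A)$ has an expansion, as it always does on a closed
manifold. A term $\log t$ would give $\eta(A,z)$ a pole at $0$. So there
is no such term, and evaluation at $z=0$ gives
\begin{equation}\label{lim}
\reta(A)=\LIM\xi_t(A).
\end{equation}

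Finally, let $A_r=A+Q_r$, where $Q_r$ is bounded, self-adjoint and smooth
in $r$ for the operator norm. Then $\xi_t(A_r)$ mod $\Z$ is continuously
differentiable in $r$, and
\begin{equation}\label{var}
\frac d{dr}\xi_t(A_r)=-\sqrt{t/\pi}\,\Tr\left[\dot Q_r\,e^{-tA_r^2}\right].
\end{equation}
Indeed, the function of $\lambda$ summed in $\xi_t$ jumps by $1$ at $0$
and has derivative $-\sqrt{t/\pi}\,e^{-t\lambda^2}$ elsewhere. Locally in
$r$, move the jump into a gap of the spectrum and smooth it out there.
This changes $\xi_t(A_r)$ by an integer and turns it into $\Tr q(A_r)$
for a Schwartz function $q$. The derivative of this trace is
$\Tr[\dot Q_r\,q'(A_r)]$.

\section{A trace formula, and the invertible case}

By a {\em path of signs} we mean a continuous path
$r\mapsto(s(r),F_r)$, $0\le r\le1$, such that $F_r$ is a sign of
$D_{s(r)}$ and $s(0)=0$. We require it to consist of finitely many smooth
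pieces. On each (closed) piece, $s$ is smooth and $F_r$ is a smooth
family of classical pseudodifferential operators of order $0$. All signs
have the same principal symbol, so the differences $F_r-F_{r'}$ and the
derivatives of $F_r$ have order $-1$.

Let $V_r:H^+\to H^-$ be the restriction of $F_r$, a unitary operator, and
put
\begin{equation}\label{theta}
\theta_t(r)=\Tr_{H^+}\left[V_r^{-1}\dot V_r\,e^{-tD_{s(r)}^2}\right].
\end{equation}
We will show that both sides of Theorem \ref{main} are computed by
$\theta_t$.

For $a>0$ outside the spectrum of $|D_s|$, let $\Pi_{<a}$ and $\Pi_{>a}$
be the spectral projections of $|D_s|$, and put
\begin{equation}\label{b}
b^a_t(s)=\int_t^\infty\Tr_{H^+}\left[D_sB\,e^{-uD_s^2}\,\Pi_{>a}\right]du .
\end{equation}
Since $D_sB$ is a differential operator, the heat kernel expansion on $X$
\cite[Chapter 2]{bgv} shows that $b_t^a(s)$ has an expansion, locally
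uniformly in $s$.

\begin{lem}\label{polar}
Along a path of signs,
\begin{equation}\label{split}
\theta_t=\Tr_{H^+}\left[V^{-1}\dot V\,e^{-tD_s^2}\,\Pi_{<a}\right]
+i\,\dot s\,\im b^a_t(s).
\end{equation}
In particular, $\theta_t(r)$ has an expansion, uniformly in $r$.
\end{lem}

\begin{proof}
On $H^+$ we have $D_s=VR$, where $R=|D_s|=V^{-1}D_s$ is self-adjoint and
smooth in $r$ on each piece. Differentiating and multiplying by $D_s$
gives
\[
\dot s\,D_sB=RV^{-1}\dot VR+R\dot R\qquad\mbox{on }H^+ .
\]
Take the trace against $e^{-uR^2}\Pi_{>a}$. The second term gives a real
number. The first gives $\Tr[V^{-1}\dot VR^2e^{-uR^2}\Pi_{>a}]$, which is
imaginary because $V^{-1}\dot V$ is skew-adjoint. Integrating over
$u\geq t$, we get
$i\dot s\im b^a_t=\Tr[V^{-1}\dot Ve^{-tR^2}\Pi_{>a}]$.
\end{proof}

The next lemma allows us to evaluate each part of a heat trace on a model
of our choice.

\begin{lem}\label{local}
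Let each of $A,A'$ be an operator $\cD_\varphi(F,F')$ on $[0,1]\times X$
or an operator $\cD_\varphi$ on $S^1\times X$. Suppose that they
coincide, boundary conditions included, over a neighborhood of the
support of a smooth function $h(x)$. Then for every bounded operator $Q$
on $H$,
\[
\Tr\left[hQ\,e^{-tA^2}\right]=\Tr\left[hQ\,e^{-tA'^2}\right]+O(t^\infty).
\]
The constants depend only on the size of the neighborhood and on bounds
for $\|hQ\|$ and for the eigenvalue counting functions of $A$ and $A'$.
\end{lem}

\begin{proof}
Let $f=e^{ivA}f_0$ with $f_0$ in the domain of $A$. Since $\gamma D_s$ is
skew-adjoint,
\[
\partial_v\|f(v,x)\|_H^2=\partial_x\langle\gamma f(v,x),f(v,x)\rangle_H .
\]
The flux $\langle\gamma f,f\rangle_H$ is at most $\|f\|_H^2$ in absolute
value. It vanishes at the boundary, since $\gamma$ exchanges the two
eigenspaces of a sign. Hence the support of $f$ spreads in $x$ with speed
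at most $1$, and likewise for $A'$. By uniqueness of solutions,
$e^{ivA}h=e^{ivA'}h$ for $|v|\le\delta$, where $\delta>0$ depends only on
the size of the neighborhood.

In the integral
$e^{-t\lambda^2}=(4\pi t)^{-1/2}\int e^{-v^2/4t}e^{iv\lambda}dv$, insert
a cut off function supported in $[-\delta,\delta]$ and equal to $1$ near
$0$. This gives $e^{-t\lambda^2}=p_t(\lambda)+q_t(\lambda)$, where
$p_t(A)h=p_t(A')h$ and $q_t=O(t^\infty)$ in the Schwartz space. So $p_t$
contributes equally to the two traces, while $q_t(A)$ and $q_t(A')$ are
$O(t^\infty)$ in trace norm.
\end{proof}

\begin{lem}\label{interior}
For real $\varphi,h\in C^\infty(S^1)$, the function
$\sqrt t\,\Tr[h\gamma B\,e^{-t\cD_\varphi^2}]$ has an expansion with
neither a constant nor a logarithmic term. The expansion is uniform when
$\varphi$ varies in a compact smooth family.
\end{lem}

\begin{proof}
The heat kernel expansion on the closed manifold $S^1\times X$ gives a
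uniform expansion in powers of $t^{1/2}$. By (\ref{lim}) and (\ref{var}),
its constant term, multiplied by $i/\sqrt\pi$, is the derivative at $u=0$
of $\reta(\cD_{\varphi+uh})$ mod $\Z$. It therefore suffices to show that
$\reta(\cD_\varphi)$ mod $\Z$ does not depend on $\varphi$.

Given $\varphi_0$ and $\varphi_1$, choose a smooth function $\Phi(u,x)$
on $[0,1]\times S^1$ equal to $\varphi_j(x)$ near $u=j$. By the APS index
theorem \cite{aps}, $\reta(\cD_{\varphi_1})-\reta(\cD_{\varphi_0})$ is
congruent mod $\Z$, up to sign, to the integral of Chern-Weil forms
\[
\int_{[0,1]\times S^1\times X}\widehat A(TX)\,\ch(E)\,
\ch\left(\mathbb C^N,\,d+\Phi\,g^{-1}dg\right).
\]
The integrand is pulled back from $\R\times X$ by the map
$(u,x,y)\mapsto(\Phi(u,x),y)$. Hence its component of degree $\dim X+2$
is zero.
\end{proof}

We now come to the main computation.

\begin{theo}\label{trace}
For every path of signs,
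\[
\reta\left(\cD_{s(1)\phi}(F_0,F_1)\right)\equiv
\frac1{2\pi i}\int_0^1\LIM\theta_t(r)\,dr\mod\Z .
\]
\end{theo}

\begin{proof}
The symmetry that we use is the following. Let $F$ be a sign of $D_s$,
and let $\cD_s(F,F)$ be the operator with constant $\varphi=s$. Then $F$
preserves its domain, commutes with $D_s$ and anticommutes with $\gamma$.
Thus
\begin{equation}\label{sym}
F\,\cD_s(F,F)\,F=-\cD_s(F,F).
\end{equation}

Put $A_r=\cD_{s(r)\phi}(F_0,F_r)$. By (\ref{sym}), the spectrum of $A_0$
is symmetric. Also $\ker A_0=0$: in a joint eigenbasis of $D_0$ and
$F_0$, each component of a null solution is a multiple of
$e^{-\lambda x}$ which vanishes at one of the two ends. Hence
$\xi_t(A_0)=0$.

We compute the derivative of $\xi_t(A_r)$ mod $\Z$ at a point $r_0$ of a
smooth piece. Choose, once and for all, a smooth $\chi:[0,1]\to[0,1]$
such that $\chi=1$ near $1$ and $\phi=1$ near the support of $\chi$. On
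$H^+\oplus H^-$ define unitary operators
\[
U_r=\begin{pmatrix}1&0\\0&V_rV_{r_0}^{-1}\end{pmatrix},
\qquad \cU_r(x)=U_{r_0+(r-r_0)\chi(x)} .
\]
They commute with $\gamma$, and $U_r^{-1}F_rU_r=F_{r_0}$. Since
$\cU_r(0)=1$ and $\cU_r(1)=U_r$, the operator
\[
\cU_r^{-1}A_r\,\cU_r=-i\gamma\left(\partial_x+\cU_r^{-1}(\partial_x\cU_r)
+\cU_r^{-1}D_{s(r)\phi(x)}\,\cU_r\right)
\]
has the same domain as $A_{r_0}$. As $U_r-1$ has order $-1$, it differs
from $A_{r_0}$ by a bounded operator which is smooth in $r$. So
(\ref{var}) applies.

Write $s,\dot s,F,V,A$ for the values at $r_0$, and put
\[
Z=\dot U_{r_0},\qquad
M=\frac d{dr}\Big|_{r_0}\left(U_r^{-1}D_{s(r)}U_r\right)=\dot sB+[D_s,Z].
\]
The derivative of $\cU_r^{-1}A_r\,\cU_r$ at $r_0$ is
$-i\gamma\left(\dot s\phi B+\chi[D_s,Z]+\chi'Z\right)$. Therefore
\begin{equation}\label{three}
\frac d{dr}\Big|_{r_0}\xi_t(A_r)=i\sqrt{t/\pi}\,
\Tr\left[\gamma\Big(\dot s(\phi-\chi)B+\chi M+\chi'Z\Big)e^{-tA^2}\right].
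\end{equation}
We apply Lemma \ref{local} to each of the three terms.

\medskip
{\em The first term.} The function $\phi-\chi$ has compact support in
$(0,1)$. Fix $\tilde\phi\in C^\infty(S^1)$ equal to $\phi$ near this
support, and replace $A$ by $\cD_{s\tilde\phi}$ on $S^1\times X$. By
Lemma \ref{interior}, the resulting contribution $e_t(r_0)$ to
(\ref{three}) has an expansion with neither a constant nor a logarithmic
term.

\medskip
{\em The second term.} Near the support of $\chi$ we may replace $A$ by
$A'=\cD_s(F,F)$. For every $r$, the operator $U_r^{-1}D_{s(r)}U_r$
commutes with $U_r^{-1}F_rU_r=F$. Hence so does its derivative $M$, and
$F$ anticommutes with $\chi\gamma M$. By (\ref{sym}), $F$ commutes with
$e^{-tA'^2}$. Conjugation by $F$ thus gives
\[
\Tr\left[\chi\gamma M\,e^{-tA'^2}\right]=0 .
\]

{\em The third term.} The function $\chi'$ has compact support in
$(0,1)$, and near it we may replace $A$ by $\cD_s$ on $S^1\times X$. The
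square of this operator is $-\partial_x^2+D_s^2$. The heat kernel of
$S^1$ is $(4\pi t)^{-1/2}+O(t^\infty)$ on the diagonal, and
$\int\chi'\,dx=1$. Up to $O(t^\infty)$, the contribution to (\ref{three})
is therefore
\[
\frac i{2\pi}\Tr_H\left[\gamma Z\,e^{-tD_s^2}\right]
=\frac1{2\pi i}\Tr_{H^-}\left[\dot VV^{-1}e^{-tD_s^2}\right]
=\frac{\theta_t(r_0)}{2\pi i},
\]
where the last step uses $VD_s^2=D_s^2V$.

\medskip
The errors are uniform in $r_0$. Indeed, on a smooth piece $M$ and $Z$
are uniformly bounded, and each family of operators used above is
unitarily equivalent to a uniformly bounded perturbation of one fixed
operator. (For $\cD_{s(r)}(F_r,F_r)$, conjugate by $U_r$.) Integrating
over $r$, we obtain
\begin{equation}\label{final}
\xi_t(A_1)=m+\int_0^1e_t(r)\,dr+\frac1{2\pi i}\int_0^1\theta_t(r)\,dr
+O(t^\infty),\qquad m\in\Z .
\end{equation}
Since $\xi_t(A_1)$ and the two integrals are continuous in $t$, the
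integer $m$ is constant for small $t$. By Lemmas \ref{polar} and
\ref{interior}, the right side has an expansion. Taking $\LIM$ and using
(\ref{lim}) proves the theorem.
\end{proof}

If $D_s$ is invertible for $0\le s\le1$, we can take $s(r)=r$ and
$F_r=\sgn D_r$, and then $F_1=g^{-1}F_0g$. With $a$ small, only the last
term of (\ref{split}) is present. Moreover
$\Tr[\gamma BD_se^{-uD_s^2}]=-2i\im\Tr_{H^+}[D_sBe^{-uD_s^2}]$. Thus
\[
\reta(X,E,g)\equiv\frac i{4\pi}\int_0^1\LIM\int_t^\infty
\Tr\left[\gamma BD_s\,e^{-uD_s^2}\right]du\,ds\mod\Z ,
\]
which agrees mod $\Z$ with \cite[Theorem 3.4]{dz2}.

\section{The general case}

Where the kernel of $D_s$ jumps, $\sgn D_s$ is discontinuous. However, it
is smooth up to such a point from either side. We can therefore stop
there and rotate the Lagrangian subspace before going on.

\begin{lem}\label{path}
For any signs $F_0$ of $D_0$ and $F_1$ of $D_1$, there is a path of signs
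from $(0,F_0)$ to $(1,F_1)$.
\end{lem}

\begin{proof}
Fix $s_0$. We first construct a smooth family of signs on
$[s_0,s_0+\delta]$ for some $\delta>0$. Choose $a>0$ outside the spectrum
of $|D_{s_0}|$. For $s$ near $s_0$,
\[
(\sgn D_s)\,\Pi_{>a}=D_s\left(D_s^2+\Pi_{<a}\right)^{-1/2}\Pi_{>a}
\]
is a smooth family of pseudodifferential operators of order $0$, by the
construction of complex powers \cite{se}. It remains to define the sign
on the range of $\Pi_{<a}$.

The family $D_s$ is self-adjoint and analytic, with fixed domain and
compact resolvent. By Rellich's theorem \cite[Chapter VII, \S3]{k}, the
range of $\Pi_{<a}$ has an orthonormal basis of eigenvectors which,
together with their eigenvalues, are real analytic in $s$ near $s_0$. By
elliptic regularity they are smooth in $s$ as $C^\infty$ sections. If
$\delta$ is small, each of these finitely many eigenvalues is positive,
negative or zero throughout $(s_0,s_0+\delta]$. The corresponding
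eigenvectors span three smooth bundles $W_+,W_-,W_0$ over the closed
interval $[s_0,s_0+\delta]$.

For $s>s_0$, and hence by continuity for $s=s_0$, the grading $\gamma$
exchanges $W_+$ and $W_-$ and preserves $W_0$. The two graded parts of
$W_0$ have equal rank, since $W_0=\ker D_s$ for $s>s_0$ and the index is
zero. So $W_0$ carries a smooth odd self-adjoint involution. Together
with $\pm1$ on $W_\pm$, it gives the required family of signs.

The same construction works on $[s_0-\delta,s_0]$. By compactness,
$[0,1]$ can be divided into finitely many closed intervals, each carrying
a smooth family of signs. At each division point, including $0$ and $1$,
we now have two signs of the same operator. As the unitary group is
connected, they can be joined by a smooth family of signs with $s$ fixed.
Concatenating all these families gives the path.
\end{proof}

We now recall the determinant line bundle $\Det=\cL^{-1}$ from \cite{bf1}
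(see also \cite[\S9.7]{bgv} and \cite[\S2]{df}). Over the open set where
$a>0$ is not an eigenvalue of $|D_s|$, put $H^\pm_a=\Pi_{<a}H^\pm$. There
\[
\Det={\rm Hom}\left(\det H_a^+,\det H_a^-\right).
\]
For $a<a'$, the transition map is multiplication by the determinant of
$D_s:H^+_{a'}\ominus H_a^+\to H^-_{a'}\ominus H_a^-$. The Quillen metric
is a smooth positive multiple of the $L^2$ metric. Projecting $d/ds$ to
$H_a^\pm$ induces a connection $\nabla^a$ on $\Det$, and the Bismut-Freed
connection is
\begin{equation}\label{bf}
\nabla=\nabla^a+\left(\rho^a(s)+i\im\LIM b_t^a(s)\right)ds ,
\end{equation}
where $\rho^a$ is the real function which makes $\nabla$ unitary for the
Quillen metric.

Let $F$ be a sign of $D_s$, with restriction $V:H^+\to H^-$. Let
$\sigma(F)\in\Det_s$ be the positive multiple of $\det(V|_{H_a^+})$ which
has Quillen norm one. Since $D_s=V|D_s|$ on $H^+$, it does not depend on
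$a$. Along a path of signs, $\sigma_r=\sigma(F_r)$ is thus a continuous,
piecewise smooth unit section of the pull-back of $\Det$.

\begin{lem}\label{conn}
We have $\nabla_{d/dr}\,\sigma_r=\left(\LIM\theta_t(r)\right)\sigma_r$.
\end{lem}

\begin{proof}
Since $V$ intertwines the projections onto $H_a^+$ and $H_a^-$, the
connection form of $\nabla^a$ in the frame $\det(V|_{H_a^+})$ is
$\Tr_{H^+}[V^{-1}\dot V\,\Pi_{<a}]\,dr$, which is imaginary. By
(\ref{bf}) and (\ref{split}), the connection form of $\nabla$ in this
frame is the sum of the imaginary form $\LIM\theta_t\,dr$ and a real
form. Rescaling the frame by a positive function changes only the real
part. In the unit frame $\sigma_r$ the real part is zero, because
$\nabla$ is unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{path}, choose a path of signs from $(0,F_0)$ to
$(1,g^{-1}F_0g)$. Let $\ell_r\in\cL_{s(r)}$ be dual to $\sigma_r$. By
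Lemma \ref{conn}, parallel transport in $\cL$ from $0$ to $1$ sends
$\ell_0$ to
\[
\exp\left(\int_0^1\LIM\theta_t(r)\,dr\right)\ell_1 .
\]
Since $V_1=g^{-1}V_0g$, the isometry induced by $g^{-1}$ sends $\ell_0$
to $\ell_1$. Hence the exponential above is $\tau$. By Theorem
\ref{trace} and (\ref{def}), it is also $e^{2\pi i\,\reta(X,E,g)}$.
\end{proof}

\section{Concluding remarks}

\begin{rk}
The proof applies to every choice of $\phi$ and $F_0$, and to a cylinder
of any length, while $\tau$ involves none of these choices. Thus the
independence of $\reta(X,E,g)$ mod $\Z$ from the cut off function and the
length, which is an input in \cite{dz2}, is a consequence here. So is its
independence from the Lagrangian subspace.
\end{rk}

\begin{rk}
The finite part in (\ref{bf}) is sometimes defined by zeta
regularization. This changes $\LIM b_t^a$ by a universal real multiple of
the coefficient of $\log t$. Since $\xi_t(A_1)$ has no logarithmic term,
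(\ref{final}) shows that $\int_0^1\theta_t\,dr$ has none either. By
(\ref{split}), both conventions therefore give the same $\tau$.
\end{rk}

\begin{rk}
The theorems of \cite{df} cover more than is needed for Theorem
\ref{main}: they allow varying metrics, nonzero index and arbitrary
smooth families. We have not reproved them in that generality. In our
argument the analyticity of the family enters only in Lemma \ref{path},
and the relation $D_1=g^{-1}D_0g$ only in identifying the two ends of the
path.
\end{rk}

\end{document}
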